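\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Time reversal of random forests, one individual at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a geometric number of splitting trees that are extinct at time $T$,
followed by one that is not. D\'avila Felipe and Lambert proved that, for a
suitable geometric parameter and suitable lifetimes of the ancestors, time
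reversal turns this forest into another forest of the same kind. We give a
short and elementary proof of their theorem, for population sizes and for
contours, in the subcritical, critical and supercritical cases. The law of the
forest is a product with one factor per individual, and the duality reduces to
a change of variable in a single factor. No result on L\'evy processes is used.
\end{abstract}
\maketitle

\section{Introduction}

Consider a population whose members have independent lifetimes with a common,
arbitrary distribution, and produce daughters one at a time, at a constant
rate, for as long as they live. Its genealogy is called a splitting tree
\citep{GK,L10}. With exponential lifetimes, the number of living individuals is
a linear birth-death process.

Fix $T>0$, and draw independent trees, all founded at time $0$, until one of
them is still alive at time $T$. Call $\f^*$ the resulting forest and
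$\xi_t(\f^*)$ its population size at time $t$. The following symmetry was
discovered by \citet{DL15}.

\begin{theorem}\label{th:bd}
Let $b>d>0$. Build $\f^*$ from birth-death trees with birth rate $b$ and death
rate $d$, and $\widetilde\f^*$ from birth-death trees with birth rate $d$ and
death rate $b$. Then
\[
\big(\xi_{T-t}(\f^*),\ 0\le t\le T\big)\eqd
\big(\xi_t(\widetilde\f^*),\ 0\le t\le T\big).
\]
\end{theorem}

Their main result is stronger in two respects. It allows general lifetimes, at
the price of a special law for the ancestors, and it is an identity between the
forests themselves. These statements are Theorems 3.4 and 3.7 of their paper
(we use the arXiv numbering), and Theorems~\ref{th:width} and~\ref{th:forest}
below. We prove them under the same hypotheses.

The original argument, which is the only one we know for general lifetimes,
goes through the L\'evy process that codes a splitting tree \citep{L10}. The
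contour of the forest is obtained from an auxiliary path by a time change, and
this path is cut into four kinds of conditioned excursions. These are reversed
with the results of \citet{B92}, and then identified by means of overshoot and
undershoot laws and an exponential martingale.

Here we simply write down the law of the forest. If the lives of the
individuals are listed in depth-first order, this law is proportional to a
product measure $\nu^{\otimes n}$, restricted to the lists that can occur. The
reflection $t\mapsto T-t$ sends $\nu$ to its analogue for the dual model, and
reading a reflected list backwards, cyclically, gives again a list that can
occur. These three observations are the whole proof, apart from a Laplace
transform that expresses the geometric parameters through the scale function.

Several ingredients come from earlier work. The dual forest and the laws of the
ancestors are due to \citet{DL15}. The depth-first search that gives the
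product formula is that of \citet{GK} and \citet{L10}; see also \citet{SS} for
forests built from a sequence of individuals. Comparing the densities of a
trajectory and of its reversal is the method of \citet[Lemma~2]{AP} for the
size of a critical birth-death population, extended to unequal rates by
\citet{IHJ}. That computation runs from one jump of the population size to the
next and relies on the Markov property, which we avoid by grouping the factors
by individual. Related reversals, from the extinction time, are studied by
\citet{DL18} and, for the Brownian tree, by \citet{AD}. The latter apply to
subtrees a change of variable like the one we apply to individuals.

The duality was motivated by epidemiology, where it describes the past number
of cases given the transmission tree of the present ones. That description can
also be read directly from the lists.

Section~\ref{sec:prelim} sets up the lists, the contours and the model. The
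theorems are stated and proved in Section~\ref{sec:results}, and
Section~\ref{sec:epi} contains the application. The Laplace transform is
computed in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Basic notation}
The horizon $T>0$ is fixed. For an interval $I=[\alpha,\omega]$ we write
$|I|=\omega-\alpha$ and $T-I=[T-\omega,T-\alpha]$. We let $\mathcal I$ be the
set of intervals $[\alpha,\omega]$ with $0\le\alpha<\omega\le T$.

\subsection{Trees and forests}
A \emph{tree} descends from one ancestor, born at time $0$. Each individual has
a \emph{life} $[\alpha,\omega]$, and her daughters are born at distinct times
in $(\alpha,\omega)$. A \emph{forest} is a finite sequence of trees. The
\emph{width} $\xi_t$ is the number of lives containing $t$, and a tree
\emph{survives} if $\xi_T\neq0$. Taking closed lives is only a convention on
the value of $\xi$ at its jumps, chosen because it treats the two directions of
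time alike.

To \emph{truncate} a forest, keep the individuals born before $T$ and intersect
their lives with $[0,T]$. Suppose that finitely many remain. Order each tree
depth first: an individual is followed by the subtrees of her daughters, from
the last born to the first born. Taking the trees in turn, we obtain the
\emph{list} of the truncated forest,
\[
L(\f)=(I_1,\dots,I_n),\qquad I_i=[\alpha_i,\omega_i]\in\mathcal I .
\]
An entry is an \emph{ancestor} if $\alpha_i=0$ and a \emph{survivor} if
$\omega_i=T$; it may be both. The list determines the truncated forest, since
the mother of a non-ancestor $i$ is the last $l<i$ with $\alpha_l<\alpha_i$.
Indices are read modulo $n$, so that $\alpha_{n+1}=\alpha_1=0$.

\subsection{The contour process}
Let $D_i$ be the path that descends at unit speed from $\omega_i$ to
$\alpha_{i+1}$. The jumping chronological contour $\Co^{(T)}(\f)$ of the
truncated forest is the right-continuous concatenation $[D_1,\dots,D_n]$.

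Let $X=(X_t,\,0\le t<\ell)$ be such a contour, which visits $T$, and let
$g\geq0$ be the time of its last visit. The transformation $\K$ of
\citet{DL15} moves the part of the path from $g$ onwards to the front, and then
reverses both space and time. If $X$ is extended with period $\ell$, this reads
\[
\K(X)_t=T-X_{(g-t)-},\qquad 0\le t<\ell .
\]

\subsection{Stochastic model}
Let $\Pi$ be a measure on $(0,\infty)$ of mass $b\in(0,\infty)$, and let
$m=\int r\,\Pi(\der r)\in(0,\infty]$. In a \emph{splitting tree with lifespan
measure $\Pi$}, individuals independently have lifetimes of law $\Pi/b$ and
give birth during their lives at the points of Poisson processes of rate $b$.
We allow the lifetime of the ancestor to have a different law. By comparison
with a Yule process, the truncated tree is almost surely finite.

The convex function
\[
\psi(\lambda)=\lambda-b+\int\e^{-\lambda r}\,\Pi(\der r),\qquad\lambda\ge0,
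\]
vanishes at $0$ with slope $1-m$, so its largest root $\eta$ is positive if and
only if $m>1$. The \emph{scale function} $W$ is the continuous function on
$[0,\infty)$ whose Laplace transform is $1/\psi(\lambda)$ for large $\lambda$;
it is constructed in the Appendix. Put
$\widetilde\Pi(\der r)=\e^{-\eta r}\Pi(\der r)$, and mark with a tilde the
objects attached to $\widetilde\Pi$. Since $\psi(\eta)=0$,
\[
\widetilde b=b-\eta,\qquad \widetilde\psi(\lambda)=\psi(\lambda+\eta),\qquad
\widetilde W(t)=\e^{-\eta t}W(t).
\]

With $c=m\wedge1$, the two laws to be used for the ancestors are
\begin{equation}\label{eq:mu}
\mu_\bot(\der y)=\frac1c\,\e^{\eta y}\,\widetilde\Pi([y,\infty))\,\der y,
\qquad
\mu_\top(\der y)=\frac1c\,\e^{-\eta y}\,\Pi([y,\infty))\,\der y,\qquad y>0.
\end{equation}
Both have mass $c^{-1}\int\Pi(\der r)\int_0^r\e^{-\eta u}\der u$. This equals
$1$, because the double integral is $m$ if $\eta=0$ and
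$(b-\widetilde b)/\eta=1$ if $\eta>0$. Fubini's theorem also gives, for
measurable $h\ge0$,
\begin{equation}\label{eq:age}
c\int h\,\der\mu_\bot=\int\Pi(\der r)\int_{-r}^0\e^{\eta x}\,h(x+r)\,\der x .
\end{equation}
Thus an ancestor can be pictured as an ordinary individual born at a negative
time $x$, with weight $\e^{\eta x}$.

We write $\Pro_\bot$ for the law of the tree with lifespan measure $\Pi$ and
ancestor law $\mu_\bot$, and $\widetilde\Pro_\top$ for the law of the tree with
lifespan measure $\widetilde\Pi$ and ancestor law $\mu_\top$.

\begin{remark}\label{rem:swap}
Replacing $(\Pi,\eta)$ by $(\widetilde\Pi,-\eta)$, with the same $c$, exchanges
$\Pi,b,W,\mu_\bot,\Pro_\bot$ with
$\widetilde\Pi,\widetilde b,\widetilde W,\mu_\top,\widetilde\Pro_\top$. Our
computations under $\Pro_\bot$ use the relation $\psi(\eta)=0$ but not the sign
of $\eta$. As $\widetilde\psi(-\eta)=0$, they apply to $\widetilde\Pro_\top$
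too.
\end{remark}

\section{Results}\label{sec:results}

For $p\in(0,1)$, let $N$ satisfy $\Pro(N=k)=p(1-p)^k$, $k\geq0$. Given $N$, the
forest $\f^p_\bot$ consists of $N+1$ independent trees, the first $N$ with law
$\Pro_\bot(\,\cdot\mid\xi_T=0)$ and the last with law
$\Pro_\bot(\,\cdot\mid\xi_T\ne0)$. For $p=\Pro_\bot(\xi_T\neq0)$ this is an
i.i.d.\ sequence of trees stopped at the first one that survives, which we
denote by $\f^*$. Define $\widetilde\f^p_\top$ and $\widetilde\f^*$ in the same
way from $\widetilde\Pro_\top$. The relevant values of $p$ are
\[
\gamma=1/W(T)\qquad\text{and}\qquad\widetilde\gamma=1/\widetilde W(T).
\]
All we need to know about them is the following normalization, which
corresponds to Lemma~3.2 and Remark~3.6 of \citet{DL15}. A self-contained proof
is in the Appendix.

\begin{lemma}\label{lem:gamma}
We have $1-\widetilde\gamma=c\,\Pro_\bot(\xi_T=0)$ and
$1-\gamma=c\,\widetilde\Pro_\top(\xi_T=0)$.
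\end{lemma}

We first state the duality for population sizes.

\begin{theorem}\label{th:width}
For every value of $m$,
\[
\big(\xi_{T-t}(\f^{\tilde\gamma}_\bot),\ 0\le t\le T\big)\eqd
\big(\xi_t(\widetilde\f^\gamma_\top),\ 0\le t\le T\big).
\]
If $m\le1$, the two forests have the same law, with
$\widetilde\gamma=\gamma$ and ancestor law $m^{-1}\Pi([y,\infty))\,\der y$, so
the width process is reversible. If $m\ge1$,
\[
\big(\xi_{T-t}(\f^*),\ 0\le t\le T\big)\eqd
\big(\xi_t(\widetilde\f^*),\ 0\le t\le T\big).
\]
\end{theorem}

\begin{remark}
For $\Pi(\der r)=bd\,\e^{-dr}\der r$ with $b>d$, one finds $\eta=b-d$,
$\widetilde\Pi(\der r)=db\,\e^{-br}\der r$, $\mu_\bot=\Pi/b$ and
$\mu_\top=\widetilde\Pi/d$. The last identity is then Theorem~\ref{th:bd}.
\end{remark}

We now turn to the forests. If $I_j$ is the last survivor of a list
$L=(I_1,\dots,I_n)$, define the \emph{dual list} by
\begin{equation}\label{eq:K}
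K(L)=(T-I_j,\ \dots,\ T-I_1,\ \ T-I_n,\ \dots,\ T-I_{j+1}).
\end{equation}
For example, with $T=10$,
\begin{align*}
L&=\big([0,4],\ [1,3],\ [0,7],\ [5,10],\ [8,10],\ [2,6]\big),\\
K(L)&=\big([0,2],\ [0,5],\ [3,10],\ [7,9],\ [6,10],\ [4,8]\big).
\end{align*}

\begin{theorem}\label{th:forest}
For every value of $m$,
\[
K\big(L(\f^{\tilde\gamma}_\bot)\big)\eqd L(\widetilde\f^\gamma_\top)
\qquad\text{and}\qquad
\K\big(\Co^{(T)}(\f^{\tilde\gamma}_\bot)\big)\eqd
\Co^{(T)}(\widetilde\f^\gamma_\top).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:width}]
The number of entries of $K(L)$ containing $t$ is the number of entries of $L$
containing $T-t$, so the first identity follows from Theorem~\ref{th:forest}.
If $m\le1$, then $\eta=0$ and the two models coincide. If $m\ge1$, then $c=1$,
and Lemma~\ref{lem:gamma} shows that $\f^{\tilde\gamma}_\bot\eqd\f^*$ and
$\widetilde\f^\gamma_\top\eqd\widetilde\f^*$.
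\end{proof}

For the proof of Theorem~\ref{th:forest} we introduce the possible lists and
the weight of one individual. For $1\le j\le n$, let $A_{n,j}$ be the set of
$(I_1,\dots,I_n)\in\mathcal I^n$ such that
\begin{enumerate}
\item[(a)] $\alpha_{i+1}<\omega_i$ for every $i$ modulo $n$;
\item[(b)] $I_1$ is an ancestor, $I_j$ is a survivor, and $I_{j+1},\dots,I_n$
are neither;
\item[(c)] no survivor comes strictly before an ancestor.
\end{enumerate}
These sets are disjoint, since $j$ is the rank of the last survivor.

For $x\in\R$ and $r>0$, let $r_-$, $r_0$ and $r_+$ be the lengths of the parts
of $[x,x+r]$ that lie before $0$, in $[0,T]$ and after $T$. Define a finite
measure $\nu$ on $\mathcal I$ as the image of
\begin{equation}\label{eq:nu}
\mathbf 1_{\{r_0>0\}}\ \e^{-\eta r_--br_0}\ \der x\ \Pi(\der r)
\qquad\text{under}\qquad (x,r)\longmapsto[x,x+r]\cap[0,T].
\end{equation}
Define $\widetilde\nu$ in the same way, with
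$\widetilde\Pi,\widetilde b,-\eta$ in place of $\Pi,b,\eta$.

\begin{claim}\label{cl:product}
The law of $L(\f^{\tilde\gamma}_\bot)$ is proportional to
$\sum_{n,j}\nu^{\otimes n}|_{A_{n,j}}$, and the law of
$L(\widetilde\f^\gamma_\top)$ is proportional to
$\sum_{n,j}\widetilde\nu^{\otimes n}|_{A_{n,j}}$.
\end{claim}

\begin{proof}
By Remark~\ref{rem:swap} it is enough to treat the first forest. Under
$\Pro_\bot$, let $Q_\alpha$ be the law of the truncated death time
$(\alpha+\text{lifetime})\wedge T$ of an individual born at $\alpha$. The
lifetime has law $\mu_\bot$ if $\alpha=0$ and law $\Pi/b$ if $\alpha>0$.
Separating $x<0$ from $x>0$ in \eqref{eq:nu}, and using \eqref{eq:age} for the
first part, we get
\begin{equation}\label{eq:nu2}
\nu(\der\alpha,\der\omega)=\e^{-b(\omega-\alpha)}
\big(c\,\delta_0(\der\alpha)+b\,\der\alpha\big)\,Q_\alpha(\der\omega).
\end{equation}

Consider first a single tree of law $\Pro_\bot$, and reveal its list by
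following the contour. When $I_i$ has just been revealed, the parts of
$I_1,\dots,I_i$ not yet searched for births cover $(0,\omega_i)$ exactly once,
up to endpoints. This holds for $i=1$, and it persists: searching downwards to
the next birth leaves $(0,\alpha_{i+1})$, and the newborn adds
$(\alpha_{i+1},\omega_{i+1})$. By the strong Markov property of Poisson
processes, given $I_1,\dots,I_i$, the births on these parts form a Poisson
process of rate $b$ on $(0,\omega_i)$. With probability $\e^{-b\omega_i}$ it is
empty and the list ends. Otherwise its highest point is $\alpha_{i+1}$, so that
the next entry has the (defective) law
\[
\mathbf 1_{\{0<\alpha_{i+1}<\omega_i\}}\ b\,\e^{-b(\omega_i-\alpha_{i+1})}\,
\der\alpha_{i+1}\ Q_{\alpha_{i+1}}(\der\omega_{i+1}).
\]
Multiply these factors, starting from $Q_0(\der\omega_1)$. Since
$\alpha_{n+1}=\alpha_1=0$, the exponentials can be regrouped as
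\[
\prod_{i=1}^n\e^{-b(\omega_i-\alpha_{i+1})}=\prod_{i=1}^n\e^{-b|I_i|}.
\]
By \eqref{eq:nu2}, the law of the list of one tree is therefore given, for each
$n\geq 1$, by
\begin{equation}\label{eq:tree}
c^{-1}\nu^{\otimes n}\quad\text{restricted to}\quad
\{\alpha_1=0,\ \ 0<\alpha_{i+1}<\omega_i\ \text{ for }1\le i<n\}.
\end{equation}

Now cut an arbitrary list just before each ancestor. As (a) is automatic when
$\alpha_{i+1}=0$, the list belongs to some $A_{n,j}$ exactly when all the
pieces are as in \eqref{eq:tree} and the last piece, but no other, contains a
survivor. Put $q=\Pro_\bot(\xi_T\neq0)$. On sequences of $k+1$ trees of which
only the last survives, the law of $\f^{\tilde\gamma}_\bot$ has density
\[
\frac{\widetilde\gamma\,(1-\widetilde\gamma)^k}{q\,(1-q)^k}
=\frac{\widetilde\gamma}{q}\,c^k
\]
with respect to $\Pro_\bot^{\otimes(k+1)}$, by Lemma~\ref{lem:gamma}. Together
with the $k+1$ factors $c^{-1}$ from \eqref{eq:tree}, this gives the constant
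$\widetilde\gamma/(cq)$, whatever the value of $k$.
\end{proof}

\begin{claim}\label{cl:reflect}
The reflection $I\mapsto T-I$ maps $\nu$ to $\widetilde\nu$.
\end{claim}

\begin{proof}
Since $r=r_-+r_0+r_+$ and $\widetilde b=b-\eta$,
\[
\e^{\eta r_--\widetilde b r_0}\,\widetilde\Pi(\der r)
=\e^{-\eta r_+-br_0}\,\Pi(\der r).
\]
So $\widetilde\nu$ is given by \eqref{eq:nu} with $r_+$ in place of $r_-$. The
change of variable $x\mapsto T-x-r$ preserves $\der x$ and $r_0$, exchanges
$r_-$ and $r_+$, and reflects the interval $[x,x+r]$.
\end{proof}

\begin{claim}\label{cl:involution}
The map $K$ is an involution of each $A_{n,j}$. If $L\in A_{n,j}$ has contour
$X$, then $K(L)$ has contour $\K(X)$.
\end{claim}

\begin{proof}
The map $K$ reverses each of the blocks $1,\dots,j$ and $j+1,\dots,n$, and
exchanges ancestors with survivors. Hence it preserves (b) and (c), and
$K(K(L))=L$. The $i$th entry of $K(L)$ is
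$[\alpha_i',\omega_i']=T-I_{j+1-i}$, so that
\[
\omega_i'=T-\alpha_{j-i+1},\qquad\alpha_{i+1}'=T-\omega_{j-i}.
\]
Thus (a) is preserved as well, and the $i$th descent of $K(L)$ is $D_{j-i}$
reversed in space and time. The contour of $K(L)$ is therefore the space-time
reversal of $[D_j,\dots,D_n,D_1,\dots,D_{j-1}]$. This is $\K(X)$, because the
last visit of $X$ to $T$ is the start of $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forest}]
On $A_{n,j}$, the map $K$ permutes the coordinates in a fixed way and reflects
each of them. By Claims~\ref{cl:reflect} and~\ref{cl:involution}, it sends
$\nu^{\otimes n}|_{A_{n,j}}$ to $\widetilde\nu^{\otimes n}|_{A_{n,j}}$. By
Claim~\ref{cl:product}, the laws of $K(L(\f^{\tilde\gamma}_\bot))$ and
$L(\widetilde\f^\gamma_\top)$ are then proportional, hence equal. The identity
for contours follows from Claim~\ref{cl:involution}.
\end{proof}

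\section{Epidemiology}\label{sec:epi}

When births stand for transmissions, the survivors are the hosts who are
infectious at time $T$. Let $i_0<\dots<i_M$ be their ranks in the list $L$ of
$\f^{\tilde\gamma}_\bot$. Their transmission tree is coded by the coalescence
times
\[
H_k=T-\min\{\alpha_l:\ i_{k-1}<l\le i_k\},\qquad1\le k\le M,
\]
which measure how long ago the lineages of consecutive survivors separated. We
recover Theorem~4.1 of \citet{DL15}.

\begin{theorem}
Given $M$ and $H_1,\dots,H_M$, the process
$(\xi_{T-t}(\f^{\tilde\gamma}_\bot),\,0\le t\le T)$ is the sum of the widths of
$M+1$ independent trees. These have law $\widetilde\Pro_\top$, conditioned
respectively to die out at times $H_1,\dots,H_M$ and, for the last one, to
survive.
\end{theorem}

\begin{proof}
The process is the width of the forest with list $K(L)$, whose ancestors are
the intervals $T-I_{i_k}$. For $k\geq1$, the tree founded by $T-I_{i_k}$
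consists of the lives $T-I_l$ with $i_{k-1}<l\le i_k$, so it dies out at time
$H_k$. By Theorem~\ref{th:forest}, given $M$, the trees of this forest are
independent, with law $\widetilde\Pro_\top(\,\cdot\mid\xi_T=0)$ for $k\ge1$ and
$\widetilde\Pro_\top(\,\cdot\mid\xi_T\ne0)$, truncated, for $k=0$. Conditioning
each of the former on its own extinction time preserves independence.
\end{proof}

\appendix
\section{Remaining proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
Write $\Pro_\mu$ for the law of the tree with lifespan measure $\Pi$ and
ancestor law $\mu$, and set
\[
s(t)=\Pro_{\Pi/b}(\xi_t\neq0),\qquad w(t)=\exp\Big(b\int_0^ts(u)\,\der u\Big).
\]
If the ancestor dies at time $y<t$, the number of her daughters whose subtree
is alive at time $t$ is Poisson with mean $b\int_0^ys(t-u)\,\der u$. It is zero
with probability $w(t-y)/w(t)$. Hence
\begin{equation}\label{eq:ext}
w(t)\,\Pro_\mu(\xi_t=0)=\int_{(0,t)}w(t-y)\,\mu(\der y)=:(w*\mu)(t).
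\end{equation}
Let a hat denote the Laplace transform at $\lambda>b$; note that
$w(t)\le\e^{bt}$ and $\eta<b$. For $\mu=\Pi/b$, equation \eqref{eq:ext} says
that $bw-w'=w*\Pi$ almost everywhere. This gives
$(b-\lambda)\widehat w+1=\widehat w\,\widehat\Pi$, that is,
$\widehat w=1/\psi$. So $w=W$, and \eqref{eq:ext} is the formula for extinction
probabilities known from \citet{L10}.

Next, by \eqref{eq:age} and $\psi(\eta)=0$,
\[
c\,\widehat\mu_\bot(\lambda)
=\int\frac{\e^{-\eta r}-\e^{-\lambda r}}{\lambda-\eta}\,\Pi(\der r)
=1-\frac{\psi(\lambda)}{\lambda-\eta}.
\]
The continuous function $c\,W*\mu_\bot$ thus has Laplace transform
$1/\psi(\lambda)-1/(\lambda-\eta)$, and so equals $W(t)-\e^{\eta t}$. Taking
$\mu=\mu_\bot$ and $t=T$ in \eqref{eq:ext}, we obtain
\[
c\,\Pro_\bot(\xi_T=0)=1-\e^{\eta T}/W(T)=1-\widetilde\gamma .
\]
The second identity follows by Remark~\ref{rem:swap}.
\end{proof}

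\end{document}
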